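\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\allowdisplaybreaks

\title[Dilated integer sequences along arithmetic progressions]{\bf On the distribution of sequences $(a_n\alpha)_{n\geq 1}$ modulo one along arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of R.C. Baker, for every increasing integer sequence $(a_n)_{n\geq1}$ and almost all $\alpha$, the first $N$ fractional parts of $a_n\alpha$ are equidistributed with an error of at most $\sqrt N$ times a power of $\log N$. For the well-distribution measure of Mauduit and S\'ark\"ozy, which tests all arithmetic progressions of indices at once, Philipp and Tichy proved such a bound with $N^{2/3}$ in place of $\sqrt N$. It remained open whether the analogue of Baker's theorem holds. We show that it does not. There is a sequence with $a_n\in\{2n-1,2n\}$ whose well-distribution measure eventually exceeds $\sqrt N\exp(c\log N/\log\log N)$, for every real $\alpha$. Apart from the value of $c$, this is best possible for sequences of the form $\lambda n+\cO(1)$. We also improve the logarithmic factor in the theorem of Philipp and Tichy, and obtain the exponent $1/2+\ve$ for all integer polynomials.
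\end{abstract}

\maketitle

\section{Introduction}\label{sect_1}

Let $(a_n)_{n\geq1}$ be a sequence of integers and let $\alpha$ be real. This paper is about the distribution of the fractional parts $\{a_n\alpha\}$ when the index $n$ is restricted to an arithmetic progression, which may be chosen after $\alpha$ is known.\\

Let $\cP_N$ be the family of all arithmetic progressions contained in $\{1,\dots,N\}$. Put $r(x)=1$ if $\{x\}<\frac12$, and $r(x)=-1$ otherwise. The \emph{well-distribution measure} of Mauduit and S\'ark\"ozy~\cite{ms1}, applied to the binary sequence $(r(a_n\alpha))_{n\geq1}$, is
$$
W_N=W_N(\alpha)=\max_{P\in\cP_N}\left|\sum_{n\in P}r(a_n\alpha)\right|.
$$
Testing against all intervals leads to the quantity
$$
\Delta_N=\Delta_N(\alpha)=\max_{P\in\cP_N}\ \sup_{0\leq x<y\leq1}\Big|\#\big\{n\in P:\ \{a_n\alpha\}\in[x,y)\big\}-(y-x)\,\#P\Big|.
$$
Both are non-decreasing in $N$. We have $W_N\leq2\Delta_N$ and $ND_N\leq\Delta_N$, where $D_N$ is the usual discrepancy of $(\{a_n\alpha\})_{n\geq1}$.\\

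R.C. Baker~\cite{baker} proved that every strictly increasing sequence of positive integers satisfies
\begin{equation}\label{baker}
ND_N=\cO\left(N^{\frac12}(\log N)^{\frac32+\ve}\right)
\end{equation}
for almost all $\alpha$ and all $\ve>0$. In several basic cases the passage to arithmetic progressions preserves the square-root order, up to logarithmic factors. This is so for random binary sequences~\cite{akmmr}, for the Kronecker sequence $a_n=n$~\cite{ms5}, and for lacunary sequences~\cite{bpt1,bpt2}. For $a_n=n^k$ with $k\geq2$, Mauduit and S\'ark\"ozy~\cite{ms5,ms6} obtained estimates for $W_N$ with exponents larger than $\frac12$. For an arbitrary strictly increasing sequence of positive integers, Philipp and Tichy~\cite{pt} showed that
\begin{equation}\label{pt}
W_N=\cO\left(N^{\frac23}(\log N)^{1+\ve}\right)
\end{equation}
for almost all $\alpha$. Albrecher~\cite{alb} extended their work to higher dimensions.\\

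This left open whether the factor $N^{\frac23}$ in~\eqref{pt} can be replaced by $N^{\frac12}$, in analogy with~\eqref{baker} (compare Berkes, Philipp and Tichy~\cite{bpt1}). We show that it cannot, whatever power of $\log N$ is allowed. Throughout we write
$$
\cL(N)=\exp\left(\frac{\log N}{\log\log N}\right).
$$

\begin{theorem}\label{th_1}
There is a sequence $(a_n)_{n\geq1}$ with $a_n\in\{2n-1,2n\}$ for all $n$ such that for every real $\alpha$ we have
$$
W_N\geq N^{\frac12}\cL(N)^{\frac1{22}}
$$
for all $N\geq N_0(\alpha)$.
\end{theorem}

Since $\cL(N)$ outgrows every power of $\log N$, the analogue of Baker's theorem fails in a strong sense.

\begin{corollary}\label{co_1}
There is a strictly increasing sequence of positive integers with bounded gaps for which the estimate $W_N=\cO\big(N^{\frac12}(\log N)^A\big)$ is false for every $A$ and every $\alpha$.
\end{corollary}

For sequences of the kind occurring in Theorem~\ref{th_1}, a fixed power of $\cL(N)$ is also the largest possible loss.

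\begin{theorem}\label{th_2}
Let $\lambda>0$ be real, and let $(a_n)_{n\geq1}$ be a sequence of integers with $a_n=\lambda n+\cO(1)$. Then for almost all $\alpha$ we have
$$
\Delta_N=\cO\left(N^{\frac12}\cL(N)^{\frac{\log2}{2}+\ve}\right)
$$
for all $\ve>0$.
\end{theorem}

These sequences have a great deal of additive structure. Sequences with little additive structure can be treated by means of the additive energy
$$
E_N=\#\big\{1\leq n_1,n_2,n_3,n_4\leq N:\ a_{n_1}-a_{n_2}=a_{n_3}-a_{n_4}\big\}.
$$

\begin{theorem}\label{th_3}
Let $(a_n)_{n\geq1}$ be a sequence of integers with $E_N=\cO(N^\kappa)$. Then for almost all $\alpha$ we have
$$
\Delta_N=\cO\left(N^{\frac\kappa4+\ve}\right)
$$
for all $\ve>0$.
\end{theorem}

This lowers the exponent in~\eqref{pt} whenever $\kappa<\frac83$. Combined with a lower bound of Aistleitner and Larcher~\cite{al}, it gives the exact exponent of $\Delta_N$ for polynomial sequences, including polynomials evaluated at the primes.

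\begin{corollary}\label{co_2}
Let $F\in\mathbb Z[x]$ have degree at least $2$. Let $(m_n)_{n\geq1}$ be distinct integers with $|m_n|\leq n^t$ for some $t\in\mathbb N$ and all large $n$, and put $a_n=F(m_n)$. Then for almost all $\alpha$ we have
$$
\limsup_{N\to\infty}\frac{\log\Delta_N}{\log N}=\frac12.
$$
\end{corollary}

Without any structural assumption we can sharpen the logarithmic factor in~\eqref{pt}. The sequence does not have to be monotone.

\begin{theorem}\label{th_4}
Let $(a_n)_{n\geq1}$ be a sequence of distinct integers. Then for all $N\geq1$ and $T>0$ the set $\{\alpha\in[0,1):\Delta_N(\alpha)>T\}$ has measure $\cO(N^2T^{-3})$, with an absolute implied constant. Consequently, for almost all $\alpha$ we have
$$
\Delta_N=\cO\left(N^{\frac23}(\log N)^{\frac13+\ve}\right)
$$
for all $\ve>0$.
\end{theorem}

Theorem~\ref{th_1} rests on the following result, in which $\alpha$ plays no role. It provides one distribution of signs which turns any large Fourier coefficient into an unusually large sum along a progression. We write $e(x)=e^{2\pi ix}$, denote the odd primes by $p_1<p_2<\cdots$, and set
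$$
Q_k=p_1\cdots p_k,\qquad M_k=Q_k^2,\qquad T_k=k^{-3}\left(\tfrac65\right)^{\frac k2}Q_k.
$$

\begin{theorem}\label{th_5}
Let $k$ be sufficiently large, and let $M=M_k$. There is a random vector $(\sigma_1,\dots,\sigma_M)\in\{-1,1\}^M$ with the following property. Let $u_1,\dots,u_M\in\mathbb R$ and $w_1,\dots,w_M\in[-1,1]$, and suppose that
\begin{equation}\label{large}
\left|\frac1M\sum_{n=1}^Mw_n\,e\left(\frac{jn}M\right)\right|\geq\frac1k\qquad\text{for some integer }j.
\end{equation}
Then with probability at least $\frac1{16k^2}$ we have
$$
\max_{P\in\cP_M}\left|\sum_{n\in P}(u_n+\sigma_nw_n)\right|\geq T_k.
$$
\end{theorem}

We add some comments on the method and on what remains open. Restricting a trigonometric polynomial to a residue class modulo $d$ amounts to averaging it, with suitable phases, over the translates by multiples of $1/d$. Our problem is therefore related to the maximal function of Riemann sums. Averages belonging to different primes act on independent coordinates, and one can decide for each prime separately whether to average or not. This is the mechanism behind the divergence results of Rudin~\cite{rudin} and of Dubins and Pitman~\cite{dp}, and we borrow it. The functions which it produces have very unevenly distributed Fourier coefficients, whereas we may only choose signs. The work in Theorem~\ref{th_5} lies in overcoming this, and in keeping the other harmonics of $r$ from cancelling the gain. In the opposite direction, Theorem~\ref{th_2} uses the divisor argument of Marcinkiewicz and Salem~\cite{marsal}.\\

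We do not determine the optimal exponent of $N$ for arbitrary increasing sequences. By Theorems~\ref{th_1} and~\ref{th_4} the worst case lies between $N^{\frac12}\cL(N)^{\frac1{22}}$ and $N^{\frac23}(\log N)^{\frac13+\ve}$. Whether $W_N=\cO(N^{\frac12+\ve})$ always holds almost everywhere is still open. So is the best exponent of $\cL(N)$ in Theorem~\ref{th_2}.\\

Section~\ref{sect_2} contains the proof of Theorem~\ref{th_5} and the deduction of Theorem~\ref{th_1}. Theorems~\ref{th_2} and~\ref{th_3} and Corollary~\ref{co_2} are proved in Section~\ref{sect_3}, and Theorem~\ref{th_4} in Section~\ref{sect_4}.

\section{Proofs of Theorem~\ref{th_5} and Theorem~\ref{th_1}}\label{sect_2}

We will use repeatedly that $p_k\sim k\log k$ and $\log Q_k\sim k\log k$, by the prime number theorem.

\begin{proof}[Proof of Theorem~\ref{th_5}]
Write $Q=Q_k$ and $T=T_k$. For each prime $p\mid Q$ fix a $p$-periodic function $f_p$ on $\mathbb Z$ which equals $3$ on $\frac{p+1}2$ residue classes and $1$ on the other $\frac{p-1}2$ classes. Its mean is $2+\frac1p$, and its mean square is $5+\frac4p$. Define $\Lambda>0$ by
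\begin{equation}\label{lambda}
\Lambda^2=\prod_{p\mid Q}\left(5+\frac4p\right)\leq5^k\prod_{i=1}^k\left(1+\frac1i\right)=(k+1)5^k.
\end{equation}
For $d\mid Q$ set
$$
G_d(x)=\frac1\Lambda\prod_{p\mid d}\left(2+\frac1p\right)\prod_{p\mid Q/d}f_p(x),
$$
and let
$$
\psi(m)=\frac1Q\sum_{x\bmod Q}G_1(x)\,e\left(\frac{xm}Q\right).
$$
By the Chinese remainder theorem $G_1$ has mean square $1$. Parseval's identity gives
\begin{equation}\label{psi_norm}
\sum_{m\bmod Q}|\psi(m)|^2=1.
\end{equation}
As $l$ runs through the residues modulo $d$, the number $x-lQ/d$ stays fixed modulo $Q/d$ and runs through all residues modulo $d$. Hence the average of $G_1(x-lQ/d)$ over $l$ is $G_d(x)$. Since $\mathbf 1_{d\mid m}=\frac1d\sum_{l\bmod d}e(lm/d)$, it follows that
\begin{equation}\label{psi_d}
\mathbf 1_{d\mid m}\,\psi(m)=\frac1Q\sum_{x\bmod Q}G_d(x)\,e\left(\frac{xm}Q\right).
\end{equation}

We now define the signs, using the following independent random variables. Let $s$ and $t$ be uniform on $\{0,\dots,Q-1\}$. Let $\zeta_0,\dots,\zeta_{Q-1}$ be complex, with independent standard normal real and imaginary parts. Let $U_1,\dots,U_M$ be uniform on $[-k,k]$. Put
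$$
Z_n=\operatorname{Re}\sum_{v=0}^{Q-1}\zeta_v\,e\left(\frac{(v+Qs)n}M\right)\psi(n-v-t),
$$
and let $\sigma_n=1$ if $U_n\leq Z_n$, and $\sigma_n=-1$ otherwise. Given $s$ and $t$, each $Z_n$ is standard normal by~\eqref{psi_norm}. Given $s$, $t$ and all $\zeta_v$, the signs are independent, and $\sigma_n$ has mean $Z_n/k$ provided that $|Z_n|\leq k$.\\

Let $(u_n)$ and $(w_n)$ be as in the theorem, and write
$$
\widehat w(j)=\frac1M\sum_{n=1}^Mw_n\,e\left(\frac{jn}M\right).
$$
This function has period $M$, and
\begin{equation}\label{w_norm}
\sum_{j\bmod M}|\widehat w(j)|^2=\frac1M\sum_{n=1}^Mw_n^2\leq1.
\end{equation}
By~\eqref{large} there are integers $b$ and $y$ with $0\leq b<Q$ and $|\widehat w(b+Qy)|\geq\frac1k$.\\

First we choose the difference of the progression, depending on $s$. Let $d$ be the product of those primes $p\mid Q$ for which $f_p(y-s)=1$. For all other primes $p\mid Q$ we have $f_p(y-s)=3$, and so
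$$
\Gamma:=G_d(y-s)=\max_xG_d(x).
$$
The $k$ events $p\mid d$ are independent, and each has probability less than $\frac12$. Thus with probability at least $\frac12$ the number $d$ has at most $\frac k2$ prime factors. In that case~\eqref{lambda} yields
\begin{equation}\label{gamma}
\Gamma\geq\frac{2^{\frac k2}3^{\frac k2}}\Lambda\geq\frac1{\sqrt{k+1}}\left(\frac65\right)^{\frac k2}.
\end{equation}

Fix such an $s$, and consider the progression
$$
P=\{1\leq n\leq M:\ n\equiv b+t\bmod d\}.
$$
As the $w_n$ are real, we have $\sum_{n\in P}w_nZ_n=\operatorname{Re}\sum_v\zeta_vC_v(t)$, where
$$
C_v(t)=\sum_{n\in P}w_n\,e\left(\frac{(v+Qs)n}M\right)\psi(n-v-t).
$$
For $v=b$ we insert~\eqref{psi_d} with $m=n-b-t$. Using $M=Q^2$, we find
$$
C_b(t)=Q\sum_{x\bmod Q}G_d(x)\,\widehat w\big(b+Q(s+x)\big)\,e\left(-\frac{x(b+t)}Q\right).
$$
This is the Fourier expansion of $C_b$ as a function of $t$ modulo $Q$. The coefficient belonging to $x=y-s$ has modulus at least $Q\Gamma/k$. This fact, together with Parseval's identity and~\eqref{w_norm}, shows that
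$$
\frac1Q\sum_{t\bmod Q}|C_b(t)|\geq\frac{Q\Gamma}k\qquad\text{and}\qquad\frac1Q\sum_{t\bmod Q}|C_b(t)|^2\leq Q^2\Gamma^2.
$$
Let $\theta$ be the proportion of those $t$ for which
\begin{equation}\label{good_t}
|C_b(t)|\geq\frac{Q\Gamma}{2k}.
\end{equation}
The Cauchy--Schwarz inequality gives $\frac1k\leq\frac1{2k}+\sqrt\theta$, that is, $\theta\geq\frac1{4k^2}$. So~\eqref{gamma} and~\eqref{good_t} hold simultaneously with probability at least $\frac1{8k^2}$.\\

We condition on such a pair $(s,t)$. The variable $Y=\frac1k\sum_{n\in P}w_nZ_n$ is then centered normal, with standard deviation
$$
\frac1k\left(\sum_{v=0}^{Q-1}|C_v(t)|^2\right)^{\frac12}\geq\frac{Q\Gamma}{2k^2}\geq\frac{kT}{2\sqrt{k+1}}.
$$
Bounding the density of $Y$ by its maximum, we see that the event
\begin{equation}\label{bad_1}
\Big|Y+\sum_{n\in P}u_n\Big|\leq2T
\end{equation}
has probability $\cO(k^{-\frac12})$. The event
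\begin{equation}\label{bad_2}
\max_{n\leq M}|Z_n|>k
\end{equation}
has probability at most $2M\exp(-k^2/2)$. If the $\zeta_v$ are fixed so that~\eqref{bad_2} fails, then $\sum_{n\in P}\sigma_nw_n$ has mean $Y$ and variance at most $M$. By Chebyshev's inequality the event
\begin{equation}\label{bad_3}
\Big|\sum_{n\in P}\sigma_nw_n-Y\Big|>T
\end{equation}
then has probability at most $M/T^2=k^6(5/6)^k$.\\

These three bounds depend on $k$ only, and they tend to $0$. For large $k$, therefore, with conditional probability at least $\frac12$ none of~\eqref{bad_1}, \eqref{bad_2} and~\eqref{bad_3} occurs. In that case $|\sum_{n\in P}(u_n+\sigma_nw_n)|\geq T$. The total probability is at least $\frac1{16k^2}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_1}]
Given signs $(\sigma_n)_{n\geq1}$, we put $a_n=2n$ if $\sigma_n=1$, and $a_n=2n-1$ if $\sigma_n=-1$. Then $r(a_n\alpha)=u_n+\sigma_nw_n$, where
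$$
u_n=\frac{r(2n\alpha)+r((2n-1)\alpha)}2,\qquad w_n=\frac{r(2n\alpha)-r((2n-1)\alpha)}2.
$$

Let $k_0$ be a large absolute constant. We divide $\mathbb N$ into consecutive stages $k=k_0,k_0+1,\dots$, where stage $k$ consists of $k^4$ consecutive blocks of length $M_k$. The last index $N_k$ of stage $k$ satisfies
$$
M_k\leq N_k\leq k^5M_k.
$$
Call $\alpha$ \emph{$k$-admissible} if for every block $\{L+1,\dots,L+M_k\}$ of stage $k$ the vector $(w_{L+1},\dots,w_{L+M_k})$ satisfies~\eqref{large}.\\

On the blocks of stage $k$ we take independent copies of the random vector from Theorem~\ref{th_5}. For a fixed $k$-admissible $\alpha$, the probability that no block contains a progression $P$ with $|\sum_{n\in P}r(a_n\alpha)|\geq T_k$ is at most
$$
\left(1-\frac1{16k^2}\right)^{k^4}\leq\exp\left(-\frac{k^2}{16}\right).
$$
Both this event and admissibility depend on $\alpha$ only through the vector $(r(m\alpha))_{1\leq m\leq2N_k}$. The function $\alpha\mapsto r(m\alpha)$ is a right-continuous step function of period $1$ with $2m$ jumps in $[0,1)$. So the vector takes at most $8N_k^2$ values as $\alpha$ runs through $\mathbb R$. Since $\log N_k=\cO(k\log k)$, we have $8N_k^2\exp(-k^2/16)<1$ for $k\geq k_0$. Hence the signs in each stage can be fixed so that
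\begin{equation}\label{stage}
W_{N_k}(\alpha)\geq T_k\qquad\text{for all $k\geq k_0$ and all $k$-admissible $\alpha$.}
\end{equation}
This defines the sequence $(a_n)_{n\geq1}$.\\

Now fix a real $\alpha$. If $\alpha$ is rational and $w_n=0$ for all $n$, then $r(a_n\alpha)=u_n$ is periodic. It is then constant on a residue class, so $W_N\gg N$ and we are done. We claim that in all other cases there are $\beta\in\mathbb R$ and $\delta\in(0,1)$ such that
\begin{equation}\label{beta}
\left|\frac1M\sum_{n=1}^Mw_{L+n}\,e(n\beta)\right|\geq\delta\qquad\text{for all large $M$, uniformly in $L\geq0$.}
\end{equation}
For rational $\alpha$ this holds because $(w_n)$ is periodic and not identically zero, and so has a non-zero Fourier coefficient. For irrational $\alpha$ we write $w_n=\varphi(2n\alpha)$ with $\varphi(x)=\frac12(r(x)-r(x-\alpha))$, and note that
$$
\int_0^1\varphi(x)e(x)\,dx=\frac i\pi\big(1-e(\alpha)\big)\neq0.
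$$
The averages of a Riemann integrable function along an irrational rotation converge to its integral uniformly in the starting point. This gives~\eqref{beta} with $\beta=2\alpha$.\\

Next we replace $\beta$ by a fraction with denominator $M$. For $1\leq n\leq M$ we have
$$
e(n\beta)=\sum_{j\bmod M}c_j\,e\left(\frac{jn}M\right),\qquad\text{where}\quad|c_j|\leq\min\left(1,\frac1{2M\|\beta-j/M\|}\right)
$$
and $\|\cdot\|$ is the distance to the nearest integer. If $\widehat w$ is formed from $(w_{L+1},\dots,w_{L+M})$, then~\eqref{beta} says that $|\sum_jc_j\widehat w(j)|\geq\delta$. Let $J=\lceil4/\delta^2\rceil$. The sum of $|c_j|^2$ over all $j$ with $M\|\beta-j/M\|>J$ is at most $1/J$. By~\eqref{w_norm} and the Cauchy--Schwarz inequality, these $j$ contribute at most $\frac\delta2$. At most $2J+1$ values of $j$ remain, and one of them must satisfy $|\widehat w(j)|\geq\delta/(4J+2)$. This bound depends only on $\alpha$. Thus $\alpha$ is $k$-admissible for all large $k$.\\

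Finally, let $N$ be large, and choose $k$ with $N_k\leq N<N_{k+1}$. Then
$$
Q_k^2\leq N\leq(k+1)^5p_{k+1}^2Q_k^2.
$$
It follows that $k\sim\frac{\log N}{2\log\log N}$ and $Q_k\geq N^{\frac12}(\log N)^{-\cO(1)}$. From~\eqref{stage} we obtain
$$
W_N\geq T_k\geq N^{\frac12}\cL(N)^{\frac14\log\frac65-o(1)}.
$$
Since $\frac14\log\frac65=0.04558\ldots>\frac1{22}$, the proof is complete.
\end{proof}

\section{Proofs of Theorem~\ref{th_2} and Theorem~\ref{th_3}}\label{sect_3}

From now on $\|\cdot\|_q$ denotes the norm of $L^q(0,1)$. For a finite set $P\subset\mathbb N$ we write
$$
S_P(\alpha)=\sum_{n\in P}e(a_n\alpha),\qquad\text{and we put}\qquad S_N^*(\alpha)=\max_{P\in\cP_N}|S_P(\alpha)|.
$$
Let $\Delta(P)$ be the supremum over intervals in the definition of $\Delta_N$, so that $\Delta_N=\max_{P\in\cP_N}\Delta(P)$. The Erd\H{o}s--Tur\'an inequality (see~\cite[Chapter 2]{kn}) states that for every positive integer $H$
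\begin{equation}\label{et}
\Delta(P)\leq C\left(\frac{\#P}H+\sum_{h=1}^H\frac{|S_P(h\alpha)|}h\right),
\end{equation}
where $C$ is an absolute constant, which we take to be an integer. Let $\tau(m)$ be the number of divisors of $m$. We will need Wigert's theorem (see~\cite[Theorem 317]{hw}) in the form
\begin{equation}\label{wigert}
\tau^*(N):=\max_{1\leq m\leq N}\tau(m)=\cL(N)^{\log2+o(1)}.
\end{equation}

\begin{lemma}\label{le_1}
For every sequence of integers and almost all $\alpha$ we have
$$
\Delta_N=\cO\left((\log N)^3\,\|S^*_{2N}\|_1\right).
$$
\end{lemma}

\begin{proof}
The function $S_N^*$ has period $1$ and is at least $1$. We use~\eqref{et} with $H=N$ and integrate, which gives $\|\Delta_N\|_1\ll(\log N)\|S_N^*\|_1$ for $N\geq2$. So the set on which $\Delta_{2^l}>l^3\|S_{2^l}^*\|_1$ has measure $\cO(l^{-2})$. The claim follows from the Borel--Cantelli lemma, since $\Delta_N$ and $S_N^*$ are non-decreasing in $N$.
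\end{proof}

\begin{lemma}\label{le_2}
For $N\geq2$ and arbitrary complex numbers $\gamma_1,\dots,\gamma_N$ we have
$$
\int_0^1\max_{P\in\cP_N}\left|\sum_{n\in P}\gamma_ne(n\beta)\right|^2d\beta\ll\tau^*(N)(\log N)^2\sum_{n=1}^N|\gamma_n|^2.
$$
\end{lemma}

\begin{proof}
The Fej\'er kernel $\mathcal F_J(x)=\frac1J\left(\frac{\sin\pi Jx}{\sin\pi x}\right)^2$ is at least $4J/\pi^2$ for $\|x\|\leq\frac1{2J}$. Let $\mathcal K=5\sum_J\mathcal F_J$, where $J$ runs through the powers of two with $1\leq J\leq N$. Then $\mathcal K$ is a trigonometric polynomial of degree less than $N$, and $\|\mathcal K\|_1\ll\log N$. Considering the largest such $J$ with $\|x\|\leq\frac1{2J}$, we see that
$$
\mathcal K(x)\geq\min\left(N,\frac1{2\|x\|}\right)\geq\left|\sum_{n\in I}e(nx)\right|
$$
for every interval $I\subset\{1,\dots,N\}$.\\

Put $g_I(\beta)=\sum_{n\in I}\gamma_ne(n\beta)$ and $g=g_{\{1,\dots,N\}}$. Since $g_I$ is the convolution of $g$ with $\sum_{n\in I}e(nx)$, we have $|g_I|\leq V$ for every $I$, where $V=|g|*\mathcal K$. The function $V$ is a trigonometric polynomial of degree less than $N$, and $\|V\|_2\ll(\log N)\|g\|_2$.\\

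Each $P\in\cP_N$ has the form $\{n\in I:n\equiv b\bmod d\}$. Therefore
$$
\left|\sum_{n\in P}\gamma_ne(n\beta)\right|=\left|\frac1d\sum_{l=1}^de\left(-\frac{lb}d\right)g_I\left(\beta+\frac ld\right)\right|\leq\frac1d\sum_{l=1}^dV\left(\beta+\frac ld\right)=\widehat V(0)+V_d(\beta),
$$
where $\widehat V(m)$ are the Fourier coefficients of $V$, and
$$
V_d(\beta)=\sum_{\substack{0<|m|<N\\ d\mid m}}\widehat V(m)e(m\beta).
$$
The integral in the lemma is thus at most
$$
2\widehat V(0)^2+2\sum_{d\geq1}\|V_d\|_2^2=2\widehat V(0)^2+2\sum_{0<|m|<N}\tau(|m|)\,|\widehat V(m)|^2\leq2\tau^*(N)\|V\|_2^2,
$$
which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_2}]
Write $a_n=\lambda n+\rho_n$ with $|\rho_n|\leq B$. We expand $e(\rho_n\alpha)$ into its power series. For $0\leq\alpha\leq1$ this yields
$$
S_N^*(\alpha)\leq\sum_{l=0}^\infty\frac{(2\pi)^l}{l!}\max_{P\in\cP_N}\left|\sum_{n\in P}\rho_n^l\,e(n\lambda\alpha)\right|.
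$$
Every non-negative function $\Phi$ of period $1$ satisfies $\int_0^1\Phi(\lambda\alpha)\,d\alpha\leq\frac{\lceil\lambda\rceil}\lambda\int_0^1\Phi(\beta)\,d\beta$. By Minkowski's inequality and Lemma~\ref{le_2} we get
$$
\|S_N^*\|_1\leq\|S_N^*\|_2\ll_\lambda\exp(2\pi B)\,\big(N\tau^*(N)\big)^{\frac12}\log N.
$$
Now apply~\eqref{wigert} and Lemma~\ref{le_1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_3}]
Let $1\leq d\leq N$ and $1\leq2^j\leq N$. By a \emph{piece of type $(d,j)$} we mean a subset of $\{1,\dots,N\}$ of the form
$$
\{b+dm:\ l2^j\leq m<(l+1)2^j\},\qquad1\leq b\leq d,\quad l\geq0.
$$
Pieces of the same type are disjoint, and each $P\in\cP_N$ is a disjoint union of $\cO(\log N)$ pieces. Hence
$$
\|S_N^*\|_4^4\ll(\log N)^4\sum_{d,j}\ \sum_{R\text{ of type }(d,j)}\|S_R\|_4^4.
$$
Here $\|S_R\|_4^4$ is the number of quadruples counted by $E_N$ whose four indices lie in $R$.\\

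A given quadruple lies in at most one piece of each type. If its indices are not all equal, then $d$ must divide a fixed non-zero difference of two of them, which leaves at most $\tau^*(N)$ values of $d$. Each of the $N$ quadruples with four equal indices occurs for at most $N$ values of $d$. Since $E_N\geq N^2$, we conclude that
$$
\|S_N^*\|_1^4\leq\|S_N^*\|_4^4\ll(\log N)^5\,\tau^*(N)\,E_N.
$$
The theorem follows from~\eqref{wigert} and Lemma~\ref{le_1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co_2}]
We bound the energy by the divisor argument used in~\cite{al}. Let $\nu$ be the degree of $F$. If $F(x)-F(y)=m\neq0$, then $q=x-y$ divides $m$. For each such $q$ the equation $F(x)-F(x-q)=m$ has at most $\nu-1$ solutions. All differences $a_{n_1}-a_{n_2}$ with $n_1,n_2\leq N$ are of size $N^{\cO(1)}$, so each non-zero difference occurs $\cO(N^\ve)$ times. The difference zero occurs at most $\nu N$ times. Thus $E_N=\cO(N^{2+\ve})$ for all $\ve>0$, and by Theorem~\ref{th_3} the upper limit is at most $\frac12$ for almost all $\alpha$.\\

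Under the hypotheses of the corollary, Theorem~1 of~\cite{al} states that for almost all $\alpha$ and every $\ve>0$ the inequality $ND_N\geq N^{\frac12-\ve}$ holds for infinitely many $N$. As $\Delta_N\geq ND_N$, the upper limit is at least $\frac12$.
\end{proof}

\section{Proof of Theorem~\ref{th_4}}\label{sect_4}

We will use the Rademacher--Menshov inequality in the following form. If $g_1,\dots,g_m$ are orthogonal in $L^2(0,1)$, then
\begin{equation}\label{rm}
\left\|\max_{1\leq j_1\leq j_2\leq m}\Big|\sum_{j=j_1}^{j_2}g_j\Big|\right\|_2\ll\log(2m)\left(\sum_{j=1}^m\|g_j\|_2^2\right)^{\frac12}.
\end{equation}
The main contribution below comes from residue classes whose size is comparable to $T$. For these, boundedly many frequencies and endpoints suffice, so that~\eqref{et} and~\eqref{rm} cost no power of $\log N$.

\begin{proof}[Proof of Theorem~\ref{th_4}]
We may assume that $8\leq T\leq N$, since the measure estimate is trivial otherwise. A progression $P$ with $\Delta(P)>T$ has more than $T$ terms. Its difference $d$ therefore satisfies $d\leq X:=2N/T$.\\

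Fix $d\leq X$, and let $R$ be the intersection of $\{1,\dots,N\}$ with a residue class modulo $d$. With $K=\lceil X/d\rceil$ we have $\#R\leq2N/d\leq KT$. We cut $R$ into blocks of $\lfloor T/4\rfloor$ consecutive elements, the last block possibly being shorter. There are at most $8K+1$ blocks. Let $S_R^\sharp$ be the maximum of $|S_{P'}|$ over all unions $P'$ of consecutive blocks. Because the $a_n$ are distinct, the exponential sums over different blocks are orthogonal, and~\eqref{rm} gives
\begin{equation}\label{sharp}
\|S_R^\sharp\|_2\ll\log(2K)\,(\#R)^{\frac12}.
\end{equation}

Suppose that $P\subset R$ is a progression with difference $d$ and $\Delta(P)>T$. By removing at most $T/2$ elements from its ends we obtain a union $P'$ of consecutive blocks. Each removal changes $\Delta$ by at most $1$, so $\Delta(P')>T/2$. We apply~\eqref{et} to $P'$ with $H=4CK$. Since $C\,\#P'/H\leq T/4$, it follows that
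$$
\sum_{h=1}^{4CK}\frac{S_R^\sharp(h\alpha)}h>\frac T{4C}.
$$
By~\eqref{sharp} the left-hand side has $L^2$-norm $\cO\big((\log2K)^2(\#R)^{\frac12}\big)$. By Chebyshev's inequality, such a progression $P$ exists only for a set of $\alpha$ of measure $\cO\big((\log2K)^4\,\#R/T^2\big)$.\\

We sum over the residue classes modulo $d$ and then over $d$, noting that $K\leq2X/d$. The measure of $\{\alpha\in[0,1):\Delta_N>T\}$ is therefore
$$
\ll\frac N{T^2}\sum_{d\leq X}\left(\log\frac{4X}d\right)^4\leq\frac{NX}{T^2}\int_0^1\left(\log\frac4x\right)^4dx\ll\frac{N^2}{T^3}.
$$
For $N=2^l$ and $T=N^{\frac23}l^{\frac13+\ve}$ this bound equals $l^{-1-3\ve}$, which is summable in $l$. The Borel--Cantelli lemma and the monotonicity of $\Delta_N$ now give the second assertion.
\end{proof}

\end{document}
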